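\documentclass[oneside,12pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ZZ}{\mathbb{Z}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\GG}{\mathbb{G}}
\renewcommand{\O}{\mathscr{O}}
\newcommand{\catC}{\mathcal{C}}
\newcommand{\ideala}{\mathfrak{a}}
\newcommand{\foG}{\mathfrak{G}}
\newcommand{\foH}{\mathfrak{H}}
\newcommand{\bk}{\bar{k}}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\sab}{\mathrm{sab}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}
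\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title[Albanese maps and wound groups]{Albanese maps for algebraic stacks and wound groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14K30, 14L15, 14G17, 14A20, 20G15}

\begin{abstract}
We determine, over an arbitrary field, the classes of algebraic groups for which
universal morphisms to torsors exist. An algebraic stack of finite type, separated or not,
has a universal morphism to a para-abelian variety if and only if the ground field is integrally
closed in its ring of global functions. If the affinization is geometrically connected and geometrically reduced,
and only then, there is a universal morphism for the much larger class of all algebraic groups,
commutative or not, that contain no additive group over the separable closure. This class cannot be enlarged,
even for smooth affine varieties. The universal morphisms commute with separable field extensions.
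The proof rests on a finiteness result for modules over the Frobenius skew polynomial ring and a rigidity
theorem for high powers of a variety.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Serre \cite{Serre 1960} constructed the \emph{Albanese map} of a variety over an algebraically closed field
as the solution to a universal problem, which he posed for general classes of commutative algebraic groups.
It has a solution for abelian and for semi-abelian varieties, and the additive group $\GG_a$ is the obstruction to going further.
Wittenberg (\cite{Wittenberg 2008}, Appendix A) carried the semi-abelian case over to geometrically integral
schemes over an arbitrary field $k$.

For abelian varieties, the hypotheses on the source have since been weakened.
Here the targets are \emph{para-abelian varieties}, in other words torsors under abelian varieties.
Laurent and Schr\"oer \cite{Laurent; Schroeer} treated proper algebraic spaces, and Brochard \cite{Brochard 2021}
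obtained related results for stacks with proper $\operatorname{Pic}^\tau$.
The main theorem of Schr\"oer \cite{Schroeer} provides an Albanese map for each
algebraic space $X$ that is separated and of finite type, has connected and reduced affinization
$X^\aff=\Spec\Gamma(X,\O_X)$, and has $k$ as essential field of constants.
The last conditions amount to $k$ being integrally closed in $\Gamma(X,\O_X)$.
Achter, Casalaina-Martin and Vial (\cite{ACMV}, Section 1) showed that this is necessary for schemes of finite type,
and thus obtained a criterion in the separated case.

In this paper we \emph{remove the restrictions on both source and target}. The source may be any algebraic stack
of finite type. For the target we allow arbitrary algebraic groups, and find out exactly how far one can go.
Extending the terminology of Tits, we call an algebraic group $G$ \emph{wound} if $G\otimes k^\sep$
contains no copy of $\GG_a$. Over perfect fields, the smooth connected wound groups are just the semi-abelian
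varieties. Over imperfect fields they also comprise the wound unipotent groups, the commutative pseudo-reductive groups,
the Weil restrictions of abelian varieties along inseparable extensions, and Totaro's pseudo-abelian varieties \cite{Totaro 2013}.
They need not be commutative. Our first main result is:

\begin{maintheorem}
(See Thm.\ \ref{criteria})
Let $X$ be a non-empty algebraic stack of finite type over an arbitrary field $k$.
There is a universal morphism from $X$ to a torsor under
\begin{enumerate}
\item an abelian variety, or likewise a semi-abelian variety, if and only if $k$ is integrally closed in $\Gamma(X,\O_X)$;
\item a smooth connected wound group if and only if $X^\aff$ is geometrically connected and geometrically reduced;
\item an arbitrary smooth connected algebraic group if and only if $\Gamma(X,\O_X)=k$.
\end{enumerate}
\end{maintheorem}

Part (i) contains Schr\"oer's theorem. Its proof is a short adaptation of Serre's method,
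and needs neither Nagata compactifications nor alterations.
Part (iii) follows readily from Brion's work on anti-affine groups \cite{Brion 2009}.
The substance lies in (ii), which to our knowledge is new already for smooth affine varieties.
It says that all wound groups generated by a given variety are quotients of a single one.

Call a non-empty class $\catC$ of smooth connected algebraic groups \emph{admissible} if it is stable under isomorphisms, products,
and passage to smooth connected subgroups. A universal morphism to a torsor under some member of $\catC$
is called a \emph{$\catC$-Albanese map}. The second main result solves Serre's problem for all fields and all admissible classes.
In particular, the classes in (i) and (ii) are the largest possible.

\begin{maintheorem}
(See Thm.\ \ref{optimal})
Let $\catC$ be an admissible class.
\begin{enumerate}
\item The $\catC$-Albanese map exists for all $X$ as in (i) above if and only if all members of $\catC$ are semi-abelian.
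\item It exists for all $X$ as in (ii) above, or equivalently for all smooth affine geometrically connected schemes,
if and only if all members of $\catC$ are wound.
\end{enumerate}
\end{maintheorem}

We also show in Theorem \ref{base change} that the abelian, semi-abelian and wound Albanese maps commute with separable
field extensions. This extends results from \cite{Schroeer} and \cite{ACMV}.

The central task is to bound the dimension of the wound groups generated by a variety $Y$.
For a \emph{fixed} wound unipotent group, Rosengarten \cite{Rosengarten moduli} showed that the morphisms from $Y$ form a bounded family,
whereas we need a bound that is uniform in the group. For curves and commutative groups, it comes from Rosenlicht's
theorem on moduli. The use of generalized Jacobians for groups without $\GG_a$ is well established,
compare \cite{BLR}, Section 10.3 and \cite{Rosengarten rigidity}.
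In higher dimensions we consider all functions on $Y$ that stem from additive functions on commutative wound groups.
Their differentials form a finite-dimensional vector space, and a descent as in the proof of the Mordell--Weil Theorem
shows that the functions themselves form a finitely generated module over the skew polynomial ring $k[F]$.

For non-commutative groups one must also bound the nilpotency class. To this end we prove that for $n$ large,
depending only on $Y$, a morphism from $Y^n$ to any wound group is trivial as soon as it is trivial on the coordinate hyperplanes
(Theorem \ref{rigidity}). Rigidity theorems of this form, and their application to nilpotency classes, are due to
Rosengarten \cite{Rosengarten rigidity}. He obtained them, with explicit bounds, for open subschemes of smooth proper curves,
and for unirational varieties over fields with finite degree of imperfection. Our argument is different. It applies to
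every smooth variety, but gives no explicit bound.

\medskip
Here is the plan of the paper. Sections \ref{Cocycles} and \ref{Towers} translate the universal problem into a chain condition,
and verify it for semi-abelian varieties. Section \ref{Wound} collects facts on wound groups.
In Section \ref{Functions} we prove the finiteness result for additive functions, from which
we deduce the commutative case in Section \ref{Commutative} and rigidity in Section \ref{Rigidity}.
The main results are established in Section \ref{Existence}, and Section \ref{Extensions} deals with field extensions.

\section{Torsors, cocycles and generation}
\label{Cocycles}

We fix a field $k$ of characteristic $p\geq 0$, with separable and algebraic closures $k^\sep\subset\bk$.
An \emph{algebraic group} is a group scheme of finite type, and subgroups are closed subgroup schemes.
A \emph{semi-abelian variety} is an algebraic group that over $\bk$ is an extension of an abelian variety by a torus.
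A \emph{pointed variety} is a smooth connected separated scheme $Y$ of finite type with a rational point $o$, so it is geometrically integral.
A morphism from $Y$ to an algebraic group is \emph{pointed} if it sends $o$ to the neutral element.
We often use that rational points are dense on smooth schemes over separably closed fields.

The letter $X$ always denotes a non-empty algebraic stack of finite type in the sense of \cite{SP}, with no separation assumptions.
Choose a smooth surjection $V\ra X$ from an affine scheme of finite type. The morphisms from $X$ to a scheme are
the morphisms from $V$ whose two pullbacks to $V\times_XV$ agree. In particular, $\Gamma(X)=\Gamma(X,\O_X)$ is a subring of $\Gamma(V)$.
Its formation commutes with field extensions $k\subset k'$, as one sees by expanding functions in a $k$-basis of $k'$.
We consider two conditions:
\begin{itemize}
\item[(A)] The field $k$ is integrally closed in $\Gamma(X)$.
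\item[(B)] The field $\bk$ is integrally closed in $\Gamma(X)\otimes\bk$.
\end{itemize}
The second means that $X^\aff$ is geometrically connected and geometrically reduced, and it implies the first.
Integral closure commutes with smooth base-change (\cite{SP}, Tag 03GG), and a separable extension is a filtered union of smooth algebras.
So (A) is preserved by separable field extensions, and (B) by all field extensions. Pointed varieties satisfy (B).

Consider triples $(G,P,f)$, where $G$ is an algebraic group, $P$ is a right $G$-torsor, and $f:X\ra P$ is a morphism.
A morphism to another triple $(G',P',f')$ consists of a homomorphism $\varphi:G\ra G'$ and a $\varphi$-equivariant $h:P\ra P'$ with $h\circ f=f'$.
For an admissible class $\catC$, a \emph{$\catC$-Albanese map} is an initial object among the triples with $G\in\catC$.
Each morphism between torsors under abelian varieties is equivariant for a unique homomorphism (\cite{Laurent; Schroeer}, Proposition 5.4).
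So for the class of abelian varieties we recover the universal morphism to a para-abelian variety.

A triple defines a morphism $c:X\times X\ra G$ by $f(y)=f(x)c(x,y)$, and this satisfies
$$
c(x,y)c(y,z)=c(x,z).
$$
Write $Z^1(X,G)$ for the set of all such \emph{cocycles}. They are the same as the cocycles on $V$ that become trivial on $V\times_XV$.
By fppf descent each cocycle comes from a triple, where $P$ is the quotient of $V\times G$ by
$(x,g)\sim(y,c(y,x)g)$. Via $h(f(x)g)=f'(x)\varphi(g)$, the morphisms of triples correspond to the homomorphisms $\varphi$ with $\varphi\circ c=c'$.
So a $\catC$-Albanese map is the same as a pair $(G,c)$ with $G\in\catC$ such that
$$
\Hom(G,G')\lra Z^1(X,G'),\quad \varphi\longmapsto\varphi\circ c
$$
is bijective for all $G'\in\catC$. We call such a pair \emph{universal}.

\begin{lemma}
\label{constant}
Suppose (A) holds. Let $(G,P,f)$ be a triple with cocycle $c$, and $H\subset G$ be a subgroup.
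If the image of $X\ra P/H$ is a finite set of closed points, then $c$ factors over $H$.
\end{lemma}

\proof
The schematic image $Z$ of $V\ra P/H$ is a finite scheme, and $X\ra P/H$ factors over it.
The map $\Gamma(Z)\ra\Gamma(X)$ is injective, so $Z$ is a rational point by (A). Thus $f(x)H=f(y)H$ holds on $X\times X$.
\qed

\medskip
For a morphism $g:T\ra G$ from a stack of finite type, let $\gen{g}\subset G$ be the smallest subgroup over which $g$ factors.
If $\gen{g}=G$ we say that $g$ \emph{generates} $G$. Then a homomorphism $\varphi$ on $G$ is determined by $\varphi\circ g$.
By taking preimages one sees that $\gen{\varphi\circ g}$ is always the image of $\gen{g}$. We recall two standard facts.

\begin{lemma}
\label{generation}
\begin{enumerate}
\item The formation of $\gen{g}$ commutes with field extensions.
\item Suppose $G$ is generated by a pointed morphism $g:Y\ra G$ from a pointed variety. Then $G$ is smooth and connected.
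The map $Y^N\ra G$ given by $g(z_1)\cdots g(z_N)$ is dominant for $N\geq\dim(G)$, and surjective for $N\geq 2\dim(G)$.
\end{enumerate}
\end{lemma}

\proof
(i) Set $H'=\gen{g\otimes k'}$, which is contained in $\gen{g}\otimes k'$. The points of $G$ whose base-change lies in $H'$ form a subgroup functor $H$.
It is a closed subscheme, cut out by the coefficients of the local equations for $H'$ in a $k$-basis of $k'$.
Since $g$ factors over $H$, we get $\gen{g}\otimes k'\subset H\otimes k'\subset H'$.

(ii) We may assume $k=\bk$. The closures of the images of the $Y^N$ form an ascending chain of integral subschemes,
which is constant as soon as two consecutive terms agree. The final term is a closed submonoid, hence a subgroup, hence equal to $G$.
Finally, the product of two dense constructible sets is all of $G$.
\qed

\medskip
We now replace $X$ by a pointed variety. Choose a non-empty smooth affine open set $Y_i$ in each
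irreducible component of $(V\otimes\bk)_\red$, together with a point $o_i\in Y_i(\bk)$. Then $Y=Y_1\times\ldots\times Y_r$ is a pointed variety over $\bk$.
Each $c\in Z^1(X,G)$ yields a pointed morphism
\begin{equation}
\label{test}
g_c:Y\lra G\otimes\bk,\quad (z_1,\ldots,z_r)\longmapsto c(o_1,z_1)\cdots c(o_r,z_r),
\end{equation}
and this is compatible with homomorphisms.

\begin{proposition}
\label{test variety}
Let $c\in Z^1(X,G)$ generate $G$. Suppose that (B) holds, or that (A) holds and $G$ is a subgroup of a semi-abelian variety.
Then $g_c$ generates $G\otimes\bk$. In particular, $G$ is smooth and connected.
\end{proposition}

\proof
We may assume $k=\bk$ in the first case, and $k=k^\sep$ in the second. In either case $\gen{g_c}=H\otimes\bk$ for some subgroup $H\subset G$.
Indeed, in the second case $\gen{g_c}$ is smooth and connected, hence semi-abelian. So it is the closure of its points
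of order invertible in $k$, and these are $k$-rational.

Each $c(o_i,-):Y_i\ra G\otimes\bk$ factors over $H\otimes\bk$. So the base-change of $V\ra P/H$ is constant on each $Y_i$.
The union of the $Y_i$ is dense, hence Lemma \ref{constant} applies and gives $H=G$.
\qed

\medskip
Passing to $\bk$ destroys woundness, and $X$ may have no $k^\sep$-valued points even if (B) holds.
For affine groups there is the following substitute.

\begin{proposition}
\label{affine test}
Suppose $k=k^\sep$ and (B) holds. Then there is an affine pointed variety $Y$ over $k$, and for each affine algebraic group $G$ with generating
cocycle $c\in Z^1(X,G)$ a pointed morphism $Y\ra G$ that generates $G$, in a way compatible with homomorphisms.
\end{proposition}

\proof
The ring $R=\Gamma(X)$ is reduced, so it embeds into the product of the coordinate rings of the irreducible components of $V_\red$.
Hence it has finitely many minimal primes $\mathfrak{p}_1,\ldots,\mathfrak{p}_r$, and each $R/\mathfrak{p}_i$ lies in
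a finitely generated domain $B_i$. Its field of fractions $K_i=R_{\mathfrak{p}_i}$ is finitely generated over $k$, and separable by (B).
Choose a finitely generated subalgebra $A_i\subset R/\mathfrak{p}_i$ with field of fractions $K_i$, and $s\neq 0$ in $A_i$
such that $A_i[1/s]$ is smooth and $B_i[1/s]$ is faithfully flat over it. Then
$$
R/\mathfrak{p}_i\subset B_i[1/s]\cap K_i=A_i[1/s].
$$
So $Y_i=\Spec A_i[1/s]$ maps to $\Spec(R)$, and the image contains $\mathfrak{p}_i$. Choose $o_i\in Y_i(k)$ and set $Y=\prod Y_i$.

If $G$ is affine, so is the torsor $P$, and $f:X\ra P$ factors over $\Spec(R)$. This gives $f_i:Y_i\ra P$. Define $g_i:Y_i\ra G$ by
$f_i(z)=f_i(o_i)g_i(z)$, and let $g:Y\ra G$ be the product of the $g_i$. With $H=\gen{g}$, the map $\Spec(R)\ra P/H$ sends each $\mathfrak{p}_i$,
and thus each irreducible component, to a rational point. Lemma \ref{constant} gives $H=G$.
\qed

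\section{Towers of algebraic groups}
\label{Towers}

The arguments in this section follow the pattern of \cite{Serre 1960}. An \emph{$X$-tower} is a sequence of homomorphisms
$$
\ldots\lra G_2\lra G_1\lra G_0
$$
of algebraic groups, together with compatible cocycles $c_n\in Z^1(X,G_n)$ that generate the $G_n$. The transition maps are then faithfully flat.
The tower is \emph{stationary} if almost all of them are isomorphisms, which may be checked after a field extension.
If $Y$ is a pointed variety, compatible generating pointed morphisms $g_n:Y\ra G_n$ define a $Y$-tower, with cocycles $g_n(x)^{-1}g_n(y)$.

\begin{lemma}
\label{chain condition}
Let $\catC$ be an admissible class. Suppose that (B) holds, or that (A) holds and the members of $\catC$ are semi-abelian.
\begin{enumerate}
\item If all $X$-towers with terms in $\catC$ are stationary, there is a universal pair $(G,c)$ for $\catC$, and $c$ generates $G$.
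\item An $X$-tower with terms in $\catC$ is stationary if $\dim(G_n)$ is bounded.
\end{enumerate}
\end{lemma}

\proof
(i) By Proposition \ref{test variety}, the subgroup generated by a cocycle with values in a member of $\catC$ belongs to $\catC$.
Consider the pairs $(G,c)$ where $G\in\catC$ is generated by $c$. There is at most one morphism from one such pair to another,
so their isomorphism classes form an ordered set. It is directed, because $(c,c')$ generates a subgroup of $G\times G'$.
Ascending chains are stationary by assumption. So there is a maximal element, which must be the largest one, and this is universal.

(ii) Suppose $\dim(G_n)\leq N$. By Proposition \ref{test variety} and Lemma \ref{generation} there are compatible dominant maps $Y^N\ra G_n\otimes\bk$.
So the function fields of the $G_n\otimes\bk$ form an ascending chain inside a finitely generated extension of $\bk$, and this chain is stationary.
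A birational homomorphism between smooth connected algebraic groups is an isomorphism.
\qed

\medskip
Each variety over an algebraically closed field has a universal morphism to a semi-abelian variety
(\cite{Serre 1960}, Th\'eor\`eme 7, see also \cite{Wittenberg 2008}, Theorem A.1).
Let $d(X)$ be the dimension of this semi-abelian variety for the $Y$ in \eqref{test}. It bounds the dimension of every semi-abelian variety
generated by a pointed morphism from $Y$. With Proposition \ref{test variety} and Lemma \ref{chain condition} we conclude:

\begin{proposition}
\label{semi-abelian towers}
If (A) holds, every $X$-tower of semi-abelian varieties is stationary.
\end{proposition}

The next observation serves for d\'evissage.

\begin{lemma}
\label{devissage}
Let $(G_n)$ be an $X$-tower, and $N_n\subset G_n$ be normal subgroups such that the transition maps induce isomorphisms $N_{n+1}\ra N_n$.
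Then $(G_n/N_n)$ is an $X$-tower, and for $n\geq m$ the maps $G_n\ra G_m$ and $G_n/N_n\ra G_m/N_m$ have isomorphic kernels.
\end{lemma}

\proof
If $K$ is the first kernel, the preimage of $N_m$ in $G_n$ is $K\rtimes N_n$.
\qed

\section{Wound groups}
\label{Wound}

As in the introduction, an algebraic group $G$ is \emph{wound} if $G\otimes k^\sep$ has no subgroup isomorphic to $\GG_a$.
We do not require $G$ to be smooth, connected or affine. We use the following results of Tits (\cite{CGP}, Propositions B.3.2 and B.1.13):
\begin{itemize}
\item[(T1)] For a smooth connected unipotent group $U$, it is equivalent to be wound, to contain no $\GG_a$ over $k$,
and to receive only constant morphisms from $\AA^1$.
\item[(T2)] If $k$ is infinite and $p>0$, each smooth commutative affine group annihilated by $p$ is a subgroup of some $\GG_a^r$.
\end{itemize}
Note that a smooth connected commutative group annihilated by $p>0$ is automatically affine, by Chevalley's Theorem over $\bk$.
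For smooth $G$, the terms \emph{nilpotent} and \emph{nilpotency class} refer to $G(\bk)$. We write $Z(G)$ for the scheme-theoretic center.
The following facts are essentially known.

\begin{proposition}
\label{wound facts}
Let $G$ be an algebraic group.
\begin{enumerate}
\item $G$ is wound if and only if for each separable extension $k\subset L$, all $L$-morphisms $\AA^1_L\ra G\otimes L$ are constant.
\item If $G$ is smooth, connected and wound, then $G$ is nilpotent, and $G/Z(G)$ is affine and wound.
\item If $k$ is perfect, the smooth connected wound groups are the semi-abelian varieties.
\end{enumerate}
\end{proposition}

\proof
We may assume $k=k^\sep$. First we show that \emph{a smooth connected affine wound group $H$ is a central extension of a wound unipotent group by a torus}.
Let $T\subset H$ be a maximal torus. If $T$ has a non-zero weight on $\Lie(H)$, the subgroup $U_H(\lambda)$ is non-trivial for some cocharacter $\lambda$ of $T$.
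It is split unipotent (\cite{CGP}, Propositions 2.1.8 and 2.1.10) and thus contains $\GG_a$, which is impossible.
So the centralizer of $T$, which is smooth, has the same Lie algebra as $H$. Hence $T$ is central and $H/T$ is unipotent.
A central extension of $\GG_a$ by $T$ splits, because $T$-torsors over $\AA^1$ are trivial and morphisms $\AA^2\ra T$ are constant.
So $H/T$ is wound.

(i) The condition is clearly sufficient. Suppose $G$ is wound and $\phi:\AA^1_L\ra G\otimes L$ is not constant.
Then $\phi(a)\neq\phi(0)$ for some $a\in k$. The map $\phi$ is defined over a smooth subalgebra of $L$, and by specializing to a general rational point
we may assume $L=k$. Translate so that $\phi$ is pointed. Then $H=\gen{\phi}$ is smooth and connected. It is affine by Chevalley's Theorem,
since abelian varieties contain no rational curves. By (T1) the map $\AA^1\ra H/T$ is trivial. So $\phi$ factors over $T$ and is constant, contradiction.

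(ii) The kernel of the affinization map is central (\cite{DG}, Chapter III, \S3, no.\ 8), so $G/Z(G)$ is affine.
Since $G(k)$ is schematically dense, $Z(G)$ is the intersection of the centralizers of finitely many $g_1,\ldots,g_r\in G(k)$.
Then $x\mapsto(xg_ix^{-1})_i$ induces a monomorphism of schemes $G/Z(G)\ra G^r$, and $G/Z(G)$ is wound by (i).
It is nilpotent by the first paragraph, hence so is $G$.

(iii) Now $k=\bk$, so each non-trivial smooth connected unipotent group contains $\GG_a$. By the first paragraph, the affine part in
Chevalley's decomposition of a smooth connected wound group is a torus. The converse is clear.
\qed

\medskip
In particular, woundness is inherited by subgroups and products, and is preserved by separable field extensions.
It obviously descends along arbitrary field extensions. It is not inherited by quotients.
This forces us to consider towers in which only the kernels of the transition maps are wound.

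\section{Curves and additive functions}
\label{Functions}

In this section $k$ is separably closed of characteristic $p>0$, and all algebraic groups are commutative.
Let $f_0:Y\ra G_0$ be a morphism from a pointed variety to an algebraic group.
A \emph{wound lift} of $f_0$ consists of a homomorphism $\pi:G\ra G_0$ of algebraic groups with wound kernel
and a morphism $f:Y\ra G$ with $\pi\circ f=f_0$. We begin with curves.

\begin{proposition}
\label{curve bound}
Let $C$ be a pointed variety of dimension one, and $f_0:C\ra G_0$ be pointed.
There is an integer $\gamma$ such that $\dim\gen{f}\leq\gamma$ for all pointed wound lifts $f$ of $f_0$.
\end{proposition}

\proof
We may assume that $C$ is affine, $G_0=\gen{f_0}$ and $G=\gen{f}$. Let $\bar{C}$ be the regular compactification, which is geometrically integral,
and $\tilde{C}$ be the normalization of $\bar{C}\otimes\bk$. By Rosenlicht's Theorem (\cite{Serre 1988}, Chapter III, Theorem 1), there is
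an effective divisor $\mathfrak{m}$ on $\tilde{C}$, with support the complement of $C\otimes\bk$, such that the additive extension of $f_0$ to divisors
vanishes on $\operatorname{div}(u)$ for all rational functions $u\equiv 1$ modulo $\mathfrak{m}$.
Choose an effective Cartier divisor $D\subset\bar{C}$ with support $\bar{C}\smallsetminus C$ whose preimage is at least $\mathfrak{m}$,
and set $\gamma=-\chi(\O_{\bar{C}}(-D))$.

For $N$ large, the map $\sigma:C^{(N)}\ra G$ that $f$ induces on the symmetric power is dominant.
Let $E$ be a sum of $N$ rational points of $C$, and regard $\Lambda=H^0(\bar{C},\O(E-D))$ as an affine space. Its dimension is at least $N-\gamma$.
For $u\in\Lambda$, the section $1+u$ of $\O(E)$ has no zeros on $D$. The zero schemes thus form a family of effective divisors of degree $N$ on $C$, and define
$$
\iota:\Lambda\lra C^{(N)},\quad u\longmapsto E+\operatorname{div}(1+u).
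$$
This is injective on $\bk$-valued points, because sections with the same zero scheme are proportional, and ours agree on $D$.
By the choice of $D$, the map $\sigma\circ\iota-\sigma(E)$ factors over the kernel of $\pi$. The latter is wound, so this map vanishes on
each line through the origin, and therefore everywhere. So the fiber of $\sigma$ through $E$ has dimension at least $N-\gamma$ at $E$.
Such points $E$ are dense in $C^{(N)}$, whence $\dim(G)\leq\gamma$.
\qed

\medskip
Now let $Y=\Spec(R)$ be an affine pointed variety and $f_0:Y\ra G_0$ be any morphism. Set
$$
M=M(f_0)=\{\chi\circ f\mid\text{$f:Y\ra G$ is a wound lift of $f_0$ and $\chi\in\Hom(G,\GG_a)$}\}.
$$
Forming fiber products over $G_0$, we see that finitely many elements of $M$ always come from a single wound lift.
So $M\subset R$ is a left submodule over the skew polynomial ring $k[F]$, where $F$ acts by $h\mapsto h^p$.

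Since $R$ is smooth, the kernel of $d:R\ra\Omega^1_{R/k}$ is the $k$-linear span of $R^p$. So each $h$ with $dh=0$ can be written as
\begin{equation}
\label{roots}
h=\sum t_ih_i^p,\quad\text{with $h_i\in R$ and $t_1,\ldots,t_r\in k$ linearly independent over $k^p$.}
\end{equation}

\begin{lemma}
\label{closed under roots}
If the function $h$ in \eqref{roots} belongs to $M$, then so do the $h_i$.
\end{lemma}

\proof
Write $h=\chi\circ f$ for a wound lift $f:Y\ra G$. Let $G'\subset G\times\GG_a^r$ be the subgroup defined by $\chi(g)=\sum t_ix_i^p$.
The projection $G'\ra G$ is injective on rational points. So by Proposition \ref{wound facts} (i), a morphism from $\AA^1$ to the kernel of $G'\ra G_0$
is constant on rational points, hence constant. Thus $(f,h_1,\ldots,h_r):Y\ra G'$ is a wound lift.
\qed

\begin{proposition}
\label{differentials}
The $k$-vector space $dM\subset\Omega^1_{R/k}$ is finite-dimensional.
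\end{proposition}

\proof
Let $K$ be the function field of $Y$. We may assume $n=\dim(Y)\geq 1$.
First consider an intermediate field $L$ over which $K$ is separable of transcendence degree one.
We claim that \emph{the image of $M$ in $\Omega^1_{K/L}$ spans a finite-dimensional $L$-vector space}.
Choose a smooth affine curve $C$ over $L$ with function field $K$ and $R\subset\Gamma(C)$.
It suffices to check the claim after pullback to each of the finitely many components $C'$ of $C\otimes_LL^\sep$. Choose a rational point $o'\in C'$.
The extension $k\subset L^\sep$ is separable. So a wound lift $f$ of $f_0$ induces on $C'$ a pointed wound lift $f-f(o')$ of $f_0-f_0(o')$.
By Proposition \ref{curve bound} it generates a smooth group $H$ of dimension at most $\gamma$, where $\gamma$ does not depend on $f$.
On $C'$, each $d(\chi\circ f)$ is the pullback of an invariant form on $H$. Hence the differentials of any finite set of elements
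of $M$ span a space of dimension at most $\gamma$ there, and the claim follows.

Choose a normal projective compactification $\bar{Y}$ such that $\bar{Y}\smallsetminus Y$ is the support of an effective Cartier divisor $B$.
Let $v$ be the valuation for an irreducible component of $B$, with valuation ring $\O_v$ and maximal ideal $\mathfrak{m}_v$.
The residue field has transcendence degree $n-1$. Choose $x_1,\ldots,x_n\in\O_v$ such that any $n-1$ of their residue classes are algebraically independent,
for example by lifting a transcendence basis and its sum. The set $d\mathfrak{m}_v$ spans $\Omega^1_{K/k}$ over $K$.
So after successively adding elements of $\mathfrak{m}_v$ to the $x_i$, we may assume that the $dx_i$ form a basis.
Then the $x_i$ form a separating transcendence basis.

The claim applies to $L_i=k(x_j\mid j\neq i)$. It shows that the functions $\partial h/\partial x_i$ with $h\in M$ lie in a finite-dimensional
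$L_i$-vector subspace of $K$. The valuation $v$ is trivial on $L_i$, hence bounded below on this subspace. So the forms $dh$ have poles of bounded order
along each component of $B$. If $\mathscr{F}$ denotes the reflexive hull of $\Omega^1_{\bar{Y}/k}$, we get $dM\subset H^0(\bar{Y},\mathscr{F}(NB))$ for some $N$.
\qed

\begin{theorem}
\label{finitely generated}
The $k[F]$-module $M$ is finitely generated.
\end{theorem}

\proof
Choose finitely many generators for the algebra $R$, and let $R_m\subset R$ be the span of the monomials of degree at most $m$.
Write $\bar{R}$ and $\bar{R}_m$ for the base-changes to $\bk$. The Rees algebra $\mathscr{R}=\bigoplus_{m\geq 0}\bar{R}_mT^m$ is a finitely generated domain,
and $\mathscr{R}[1/T]=\bar{R}[T^{\pm1}]$ is normal. The normalization $\mathscr{R}'$ is finite, so $T^a\mathscr{R}'\subset\mathscr{R}$ for some $a\geq 0$.

Suppose $h\in R_m$ is written as in \eqref{roots}, and set $l=\lceil m/p\rceil$. The element $u=\sum h_i\otimes t_i^{1/p}$ of $\bar{R}$ has $u^p=h$.
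So $uT^l\in\mathscr{R}'$, and thus $u\in\bar{R}_{l+a}$. The $t_i^{1/p}$ are linearly independent over $k$, and we infer that all $h_i\in R_{l+a}$.

Using Proposition \ref{differentials}, choose $m_0$ such that $d(M\cap R_{m_0})=dM$, and $\lceil m/p\rceil+a<m$ for all $m>m_0$.
Let $h\in M\cap R_m$ with $m>m_0$. After subtracting an element of $M\cap R_{m_0}$ we have $dh=0$.
By the preceding paragraph and Lemma \ref{closed under roots}, then $h=\sum t_iF(h_i)$ with $h_i\in M\cap R_{m-1}$.
By induction on $m$, the finite-dimensional vector space $M\cap R_{m_0}$ generates $M$.
\qed

\section{Commutative towers}
\label{Commutative}

Suppose $p>0$, and let $G$ be a smooth connected commutative algebraic group. The images $p^jG$ of the multiplication maps form a descending chain of
smooth connected subgroups, which is constant for $j\geq\dim(G)$. Write $G_\sab$ for the final term. Multiplication by $p$ on $G_\sab$ is surjective
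and hence has finite kernel. So $G_\sab\otimes\bk$ contains no $\GG_a$, and $G_\sab$ is semi-abelian.
Its formation commutes with field extensions and respects inclusions.

\begin{theorem}
\label{commutative towers}
Suppose $p>0$ and (B) holds. Let $(G_n)$ be an $X$-tower of commutative groups such that the kernels of $G_n\ra G_0$ are wound.
Then the tower is stationary.
\end{theorem}

\proof
We may assume $k=k^\sep$. The $G_n$ are smooth and connected by Proposition \ref{test variety}.
The hypothesis persists if we discard finitely many terms. There are three steps.

\medskip
{\bf Step 1:}
\emph{The case that $p$ annihilates all $G_n$.}
Then the $G_n$ are affine. By Proposition \ref{affine test} they are generated by compatible pointed morphisms $f_n:Y\ra G_n$ from an affine pointed variety.
These are wound lifts of $f_0$. Composition with $f_n$ identifies the $\Hom(G_n,\GG_a)$ with an ascending chain of submodules in $M(f_0)$.
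Left ideals in $k[F]$ are principal, by division with remainder. So this chain is stationary by Theorem \ref{finitely generated}.
For large $n$, each homomorphism $G_{n+1}\ra\GG_a$ therefore factors over $G_n$. By (T2) the kernel of $G_{n+1}\ra G_n$ is then trivial.

\medskip
{\bf Step 2:}
\emph{There is some $e\geq 0$ such that all $p^eG_n$ are semi-abelian.}
The varieties $Y_i$ used in \eqref{test}, their base points and their maps to $V$ are defined over $k^{1/q}$ for some power $q$ of $p$.
Base-change along the isomorphism $k^{1/q}\ra k$, $\lambda\mapsto\lambda^q$ gives a pointed variety $Y'$ over $k$, with
compatible pointed morphisms to the Frobenius pullbacks $G_n^{(q)}$ that generate these groups.
Multiplication by $q$ is the faithfully flat relative Frobenius $G_n\ra G_n^{(q)}$ followed by the Verschiebung.
Composing with the latter, we obtain compatible pointed morphisms $g_n:Y'\ra G_n$ with $\gen{g_n}=qG_n$. We may assume $r=\dim(Y')\geq 1$.

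Shrink $Y'$ so that there is an \'etale morphism $Y'\ra\AA^r$ sending $o$ to the origin. Let $L$ be the separable closure of the rational function field
$k(b_1,\ldots,b_r)$. Consider the preimage in $Y'\otimes L$ of the line spanned by $(b_1,\ldots,b_r)$, and let $C$ be its connected component through $o$.
This is a pointed curve over $L$, and the image of $C\ra Y'$ contains the generic point.
The $g_n|C$ are pointed wound lifts of $g_0|C$. By Proposition \ref{curve bound} they generate subgroups $H_n\subset G_n\otimes L$ of dimension
at most $\gamma$, for some $\gamma$ independent of $n$. Then
$$
p^\gamma H_n=(H_n)_\sab\subset(G_n)_\sab\otimes L.
$$
So $p^\gamma g_n$ factors over $(G_n)_\sab$ at the generic point of $Y'$, hence everywhere. Consequently $p^\gamma qG_n=(G_n)_\sab$.

\medskip
{\bf Step 3:}
\emph{Induction on $e$.}
The case $e=0$ is Proposition \ref{semi-abelian towers}. Suppose $e\geq 1$. The groups $pG_n$ with the cocycles $pc_n$ form an $X$-tower with wound kernels,
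which is stationary by induction. Discarding finitely many terms, we may apply Lemma \ref{devissage} with $N_n=pG_n$.
So the tower $(G_n/pG_n)$ has the same kernels as $(G_n)$, and it is stationary by step 1.
\qed

\section{Rigidity}
\label{Rigidity}

Let $Y$ be a pointed variety over an arbitrary field $k$. We call a morphism $\Phi:Y^n\ra G$ to an algebraic group \emph{multi-pointed}
if it is trivial on each of the $n$ subschemes $z_i=o$. The examples relevant for us are iterated commutators.
If $G$ is semi-abelian and $n\geq 2$, each multi-pointed morphism is trivial. This is classical:
over $\bk$ one applies \cite{Milne 1986}, Theorem 3.4 to the abelian quotient, and then \cite{Rosenlicht 1961}, Theorem 2 to the torus.

\begin{theorem}
\label{rigidity}
There is an integer $n_0$, depending only on $Y$, such that for $n>n_0$ each multi-pointed morphism from $Y^n$ to a wound algebraic group is trivial.
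\end{theorem}

\proof
We may assume that $k=k^\sep$, that $Y$ is affine, and that the group is generated by the morphism.
For $p=0$ the group is then semi-abelian and $n_0=1$ suffices, so assume $p>0$.
Let $\ideala\subset\Gamma(Y)$ be the ideal of $o$. The functions on $Y^n$ that vanish on all subschemes $z_i=o$ form the subspace $\ideala^{\otimes n}$,
where tensor products are over $k$. For an affine pointed variety $T$, write $M(T)$ for the module from Section \ref{Functions} with $G_0=0$.
It is contravariant for arbitrary morphisms $T'\ra T$.

\medskip
{\bf Step 1:}
\emph{Construction of $n_0$.}
Let $\xi$ be a tangent vector at some rational point of $Y$. Differentiating a function $h$ on $Y\times Y^m$ along $\xi$ in the first variable,
we get a function $\partial_\xi h$ on $Y^m$. Let
$$
E_m\subset\Gamma(Y^m)
$$
be the $k$-linear span of all $\partial_\xi h$, where $\xi$ is arbitrary and $h\in M(Y\times Y^m)$.
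By Proposition \ref{differentials}, the partial differentials of these $h$ in the first variable form a finite-dimensional subspace of
$\Gamma(Y,\Omega^1_Y)\otimes\Gamma(Y^m)$. Hence $E_m$ is finite-dimensional. From the functoriality of $M$ we get
\begin{equation}
\label{pullback}
u^*(E_m)\subset E_l\quad\text{for each morphism $u:Y^l\lra Y^m$.}
\end{equation}

Choose a basis $\phi_1,\ldots,\phi_r$ of $E=E_1\cap\ideala$, and regard it as a pointed morphism $\phi:Y\ra\AA^r$. Among the morphisms
$$
\psi:Y^s\lra\AA^r,\quad(z_1,\ldots,z_s)\longmapsto\sum_j\lambda_j\phi(z_j)
$$
with $s\geq 1$ and $\lambda_j\in k$, choose one for which the closure $Z$ of the image has maximal dimension.
For each $\lambda\in k$, the closure of $Z+\lambda\phi(Y)$ is an irreducible set of the same kind that contains $Z$, so it equals $Z$.
Since $0\in Z$, it follows that $Z$ contains the linear span of $\phi(Y(k))$, which is $k^r$. So $\psi$ is dominant, and the same holds for
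$\psi^r:Y^{rs}\ra(\AA^r)^r$. Consequently, the polynomials on $(\AA^r)^r$ whose pullback lies in $E_{rs}$ form a finite-dimensional vector space.
Choose $n_0\geq 1$ such that they all have degree less than $n_0$.

\medskip
{\bf Step 2:}
\emph{If $n\geq 2$ and there is a non-trivial multi-pointed $\Phi:Y^n\ra G$ with $G$ wound, then $E_{n-1}\cap\ideala^{\otimes(n-1)}\neq 0$.}
As long as $G=\gen{\Phi}$ is not commutative, we replace it by $G/Z(G)$. By Proposition \ref{wound facts} we thus reach a non-trivial commutative wound group.
For large $j$, the morphism $p^j\Phi$ has values in $G_\sab$ and therefore vanishes. Replacing $\Phi$ by the last non-zero $p^j\Phi$, and $G$ by $p^jG$,
we may assume $pG=0$. By (T2) there is a homomorphism $\chi:G\ra\GG_a$ with $\chi\circ\Phi\neq 0$. So
$$
N=M(Y^n)\cap\ideala^{\otimes n}
$$
is non-zero. Suppose $dN=0$. Then each $h\in N$ can be written as in \eqref{roots}. The $h_i$ vanish at each rational point where $h$ does,
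so they lie in $N$ by Lemma \ref{closed under roots}. By iteration, $N$ is contained in all powers of the maximal ideal of $(o,\ldots,o)$.
This contradicts Krull's Intersection Theorem. So there is some $h\in N$ with $dh\neq 0$.
After permuting the factors we have $\partial_\xi h\neq 0$ for some $\xi$, and this function lies in $E_{n-1}\cap\ideala^{\otimes(n-1)}$.

\medskip
{\bf Step 3:}
\emph{If $m\geq 1$ and $E_m\cap\ideala^{\otimes m}$ contains some $\eta\neq 0$, then $m<n_0$.}
Substituting rational points for all variables but one in $\eta$ gives an element of $E$, by \eqref{pullback}.
Rational points are dense, so $\eta$ lies in $\Gamma(Y)^{\otimes(i-1)}\otimes E\otimes\Gamma(Y)^{\otimes(m-i)}$ for each $i$, hence in $E^{\otimes m}$.
This means that
$$
\eta(z_1,\ldots,z_m)=\beta(\phi(z_1),\ldots,\phi(z_m))
$$
for some non-zero $m$-linear form $\beta$ on $k^r$. Choose indices $i_1,\ldots,i_m\in\{1,\ldots,r\}$ such that $\beta$ does not vanish on the corresponding
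standard basis vectors. Then
$$
Q(w_1,\ldots,w_r)=\beta(w_{i_1},\ldots,w_{i_m})
$$
is a non-zero homogeneous polynomial of degree $m$ on $(\AA^r)^r$. Write the points of $Y^{rs}$ as $(z_{ij})$, so that $\psi^r$ is given by
$w_i=\sum_j\lambda_j\phi(z_{ij})$. By multilinearity, the pullback of $Q$ is
$$
\sum_{j_1,\ldots,j_m}\lambda_{j_1}\cdots\lambda_{j_m}\,\eta(z_{i_1j_1},\ldots,z_{i_mj_m}).
$$
Each summand lies in $E_{rs}$, again by \eqref{pullback}. Hence $m<n_0$. Together with step 2, this proves the theorem.
\qed

\medskip
Over every imperfect field, $n_0$ does depend on $Y$. To see this, choose $t\in k\smallsetminus k^p$, and let $U_n\subset\GG_a^2$ be defined by $x=x^{p^n}+ty^{p^n}$.
This is a twisted form of $\GG_a$, and by comparing leading coefficients one sees that it is wound. On $(U_n)^n$, with coordinates $(x_i,y_i)$ indexed by $\ZZ/n\ZZ$, set
$$
u=\sum_ix_ix_{i+1}^p\cdots x_{i+n-2}^{p^{n-2}}\,x_{i+n-1}^{p^{n-1}}\quad\text{and}\quad
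w=\sum_ix_ix_{i+1}^p\cdots x_{i+n-2}^{p^{n-2}}\,y_{i+n-1}^{p^{n-1}}.
$$
The defining equation gives $u=u^p+tw^p$. So $(u,w):(U_n)^n\ra U_1$ is a non-trivial multi-pointed morphism.
This construction is modeled on the bi-additive maps behind Gabber's non-commutative wound unipotent groups (\cite{CGP}, Example B.2.9).

\section{Existence of Albanese maps}
\label{Existence}

In this section the field $k$ is arbitrary. We can now verify the chain condition for all wound groups.

\begin{theorem}
\label{wound towers}
If (B) holds, every $X$-tower of wound groups is stationary.
\end{theorem}

\proof
Let $(G_n)$ be such a tower. Its terms are smooth and connected. For $p=0$ they are semi-abelian and Proposition \ref{semi-abelian towers} applies.
So assume $p>0$ and $k=k^\sep$. The transition maps are faithfully flat and thus respect centers.
By Proposition \ref{wound facts}, the $Q_n=G_n/Z(G_n)$ form an $X$-tower of nilpotent affine wound groups.

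We first bound the nilpotency class. By Proposition \ref{affine test} there is a pointed variety $Y$ such that each $Q_n$ is generated by
a pointed morphism $g:Y\ra Q_n$. By Lemma \ref{generation}, the values of $g$ generate the abstract group $Q_n(\bk)$.
Suppose this group has class $m\geq 1$. The last non-trivial term of its lower central series is generated by the $m$-fold commutators of generators.
So the multi-pointed morphism
$$
Y^m\lra Q_n,\quad(z_1,\ldots,z_m)\longmapsto[g(z_1),[g(z_2),\ldots,[g(z_{m-1}),g(z_m)]\ldots]]
$$
is non-trivial, and $m\leq n_0$ by Theorem \ref{rigidity}. Hence all $G_n$ have class at most $n_0+1$.

It now suffices to show that a tower of wound groups of class at most $m$ is stationary. We use induction on $m$, simultaneously for all $X$ satisfying (B).
The case $m\leq 1$ follows from Theorem \ref{commutative towers}. Suppose $m\geq 2$. The $Q_n$ have class at most $m-1$.
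By induction we may assume that the transition maps identify all of them with a single group $Q$.
The commutator maps induce compatible pointed morphisms $Q\times Q\ra G_n$, which generate the derived groups $D_n$.
So $(D_n)$ is a $(Q\times Q)$-tower of wound groups of class at most $m-1$. Again by induction, we may assume that all $D_{n+1}\ra D_n$ are isomorphisms.
By Lemma \ref{devissage}, the commutative $X$-tower $(G_n/D_n)$ has the same kernels as $(G_n)$. These are wound, so Theorem \ref{commutative towers} applies.
\qed

\medskip
This gives our first main result.

\begin{theorem}
\label{criteria}
Let $X$ be a non-empty algebraic stack of finite type over $k$.
\begin{enumerate}
\item If $\catC$ is the class of abelian varieties, or the class of semi-abelian varieties, the $\catC$-Albanese map exists if and only if (A) holds.
\item If $\catC$ is the class of smooth connected wound groups, it exists if and only if (B) holds.
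It is then universal for morphisms to torsors under arbitrary wound algebraic groups.
\item If $\catC$ is the class of all smooth connected algebraic groups, it exists if and only if $\Gamma(X)=k$.
\end{enumerate}
\end{theorem}

\proof
\emph{The conditions are sufficient.} For (i) and (ii), combine Lemma \ref{chain condition} with Proposition \ref{semi-abelian towers}
and Theorem \ref{wound towers}. The supplement in (ii) holds because each cocycle generates a smooth connected subgroup.

In (iii), condition (B) holds. Let $(G,P,f)$ be a triple whose cocycle generates $G$, and $N$ be the kernel of the affinization map of $G$.
Then $P/N$ is affine, so $X\ra P/N$ is constant and $G=N$. In other words, $G$ is anti-affine. According to \cite{Brion 2009}, Section 2,
the group $G\otimes\bk$ is then an extension of a semi-abelian variety $S$ by a vector group of dimension at most $\dim(S)$.
By Proposition \ref{test variety} we have $\dim(S)\leq d(X)$. So $\dim(G)\leq 2d(X)$, and Lemma \ref{chain condition} applies.

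\medskip
\emph{The conditions are necessary.} Let $(G,c)$ be a universal pair.

(i) For schemes and abelian varieties this is due to \cite{ACMV}. We give a short argument in general.
For each abelian variety $A$, the group $Z^1(X,A)=\Hom(G,A)$ is free of finite rank.
If (A) fails, $\Gamma(X)$ contains a subalgebra $R\neq k$ that is the ring of dual numbers, or a field $k(t^{1/p})$, or \'etale.
Set $Z=\Spec(R)$. Since $R\otimes R\ra\Gamma(V\times V)$ is injective, we have inclusions
$$
A(R)/A(k)\subset Z^1(Z,A)\subset Z^1(X,A).
$$
In the first case, an elliptic curve $A$ has $A(R)/A(k)\simeq k$, which is not free. In the second case $Z$ is an $\alpha_p$-torsor.
Embedding $\alpha_p$ into a supersingular elliptic curve $A$, we get a cocycle of order $p$.
In the third case, choose an elliptic curve $E$ with a rational torsion point $a\neq 0$, such as $(0,0)$ on $y^2=x^3-x$ for $p\neq 2$, and on $y^2+y=x^3$ for $p=2$.
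Set $A=\Res_{R/k}(E\otimes R)$. The map $Z\times Z\ra E$ with value $a$ on the diagonal and $0$ elsewhere is a torsion element of $A(R)$
that does not lie in $A(k)$. Each case gives a contradiction.

(ii) For each finite extension $k\subset k'$, the Weil restriction $\Res_{k'/k}(\GG_m)$ is smooth, connected and wound. The universal property gives
$$
\Gamma(X\otimes k')^\times/k'^\times\subset Z^1(X\otimes k',\GG_m)=\Hom(G\otimes k',\GG_m).
$$
So $\Gamma(X\otimes\bk)^\times/\bk^\times$ embeds into the character group of $G\otimes\bk$, which is finitely generated.
If (B) fails, $\Gamma(X\otimes\bk)$ contains $\bk\times\bk$ or the ring of dual numbers. Then this group contains $\bk^\times$ or $\bk$, contradiction.

(iii) The same argument shows that (B) holds. So any $h\in\Gamma(X)\smallsetminus k$ is transcendental. Let $l_1,\ldots,l_n$ be distinct primes different from $p$.
No non-zero additive polynomial is constant on $(h^{l_1},\ldots,h^{l_n})$. Each proper subgroup of $\GG_a^n$ is annihilated by a non-zero additive polynomial,
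so the cocycle of this morphism generates $\GG_a^n$. Hence $\dim(G)\geq n$ for all $n$, which is absurd.
\qed

\medskip
The hypotheses of the main theorem in \cite{Schroeer} imply (A). Indeed, if $X^\aff$ is connected and reduced, each finite subalgebra $k'\subset\Gamma(X)$
is a field, and by compactifying $X$ over $k'$ one sees that $k'$ lies in the essential field of constants. So that theorem is a special case of (i).

The group in (ii) is nilpotent, but it can be non-commutative over every imperfect field.
This happens if $X$ is the underlying scheme of Gabber's group, because the universal group then surjects onto the latter.
We now show that no further groups can be allowed.

\begin{theorem}
\label{optimal}
Let $\catC$ be an admissible class of algebraic groups over $k$.
\begin{enumerate}
\item The following are equivalent: each $X$ satisfying (A) has a $\catC$-Albanese map; each integral affine curve satisfying (A) has one;
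all members of $\catC$ are semi-abelian.
\item The following are equivalent: each $X$ satisfying (B) has a $\catC$-Albanese map; each smooth affine geometrically connected scheme has one;
all members of $\catC$ are wound.
\end{enumerate}
\end{theorem}

\proof
In both parts the third condition implies the first, by Lemma \ref{chain condition}, Proposition \ref{semi-abelian towers} and Theorem \ref{wound towers}.
The first trivially implies the second.
Now suppose that $X$ has a $\catC$-Albanese map and a rational point $o$. For each pointed morphism $g$ to a member of $\catC$,
the group $\gen{g}$ lies in the image of the universal group. It thus remains to find, if the third condition fails, some $X$
for which $\dim\gen{g}$ is unbounded. Let $l_1,\ldots,l_n$ be distinct primes different from $p$.

(i) Suppose $G\in\catC$ is not semi-abelian. By Proposition \ref{wound facts} (iii) there is an inclusion $\GG_{a,k'}\subset G\otimes k'$ over some finite extension $k'$.
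The spectrum $X$ of the ring $k+xk'[x]$ is an integral affine curve satisfying (A). It is the pushout of $\AA^1_{k'}\leftarrow\Spec(k')\ra\Spec(k)$
in the category of schemes (\cite{Ferrand 2003}, Th\'eor\`eme 5.1). So $x\mapsto(x^{l_1},\ldots,x^{l_n})$ defines a pointed morphism $g:X\ra G^n$.
As in the preceding proof, $\gen{g}\otimes k'$ contains $\GG_{a,k'}^n$.

(ii) Suppose $G\in\catC$ is not wound. The copies of $\GG_a$ in $G\otimes k^\sep$ generate a smooth connected affine subgroup.
By Galois descent it comes from a subgroup $H\subset G$, which belongs to $\catC$ and is not wound.
If $H$ is solvable, it is unipotent and contains $\GG_a$ over $k$, by (T1). Then the argument for (i) applies with $k'=k$ and $X=\AA^1$.

Otherwise $H\otimes\bk$ has a quotient $S$ that is simple of adjoint type, so $S(\bk)$ is a simple abstract group.
Set $X=H$ and $e_i=\prod_{j\neq i}l_j$, and consider
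$$
g:X\lra H^n,\quad x\longmapsto(x^{e_1},\ldots,x^{e_n}).
$$
Let $\Delta\subset S(\bk)^n$ be the abstract subgroup generated by the images of the values. Each projection of $\Delta$ is a non-trivial normal subgroup,
hence all of $S(\bk)$. So the intersection of $\Delta$ with the $i$-th factor is normal in this factor.
It is non-trivial, as one sees by taking $x\in S(\bk)$ of order $l_i$. Thus $\Delta=S(\bk)^n$, and $\dim\gen{g}\geq n$.
\qed

\section{Extensions of the ground field}
\label{Extensions}

In this section, $\catC$ is the class of abelian varieties, of semi-abelian varieties, or of smooth connected wound groups, over varying fields.
Let $k\subset k'$ be a field extension. Suppose that $X$ and $X\otimes k'$ have $\catC$-Albanese maps, with universal pairs $(G,c)$ and $(G',c')$.
By Theorem \ref{criteria}, existence for $X\otimes k'$ is automatic if the extension is separable.
We get a \emph{comparison homomorphism} $\varphi:G'\ra G\otimes k'$, which is faithfully flat because $c$ generates $G$.

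\begin{theorem}
\label{base change}
If $k\subset k'$ is separable, $\varphi$ is an isomorphism. In the abelian and the semi-abelian case, $\varphi$ has infinitesimal kernel
for arbitrary extensions, so the corresponding map of torsors is a finite universal homeomorphism.
\end{theorem}

\proof
Suppose first that the extension is separable. We have to show that each cocycle on $X\otimes k'$ with values in a member of $\catC$ is induced from $c\otimes k'$.
Viewed on $V$, such a cocycle is defined over a finitely generated intermediate field, and there it is still trivial on $V\times_XV$.
So it suffices to treat finite separable extensions and $k'=k(t)$.

If $k'$ is finite and separable, and $H\in\catC$ is a group over $k'$, then $H_0=\Res_{k'/k}(H)$ belongs to $\catC$. Hence
$$
\Hom(G\otimes k',H)=\Hom(G,H_0)=Z^1(X,H_0)=Z^1(X\otimes k',H).
$$
This settles all separable algebraic extensions.

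For $k'=k(t)$ we therefore may assume that $k$ is separably closed, and in particular infinite. Extend $G'$ to a smooth separated group scheme $\foG$ of finite type
over a dense open set $S\subset\AA^1$, and $c'$ to a cocycle $V\times V\times S\ra\foG$. By flatness over $S$, it stays trivial on $V\times_XV$.
Let $\foG_1,\foG_2$ be the two pullbacks to $S\times S$. Over the generic point, the pair of cocycles generates a subgroup $H$ of the product.
By Proposition \ref{test variety} and Lemma \ref{generation}, the group $H$ is smooth, and for some $N$ the product of $N$ values of the cocycle is a surjection onto $H$.
So over some dense open set $W\subset S\times S$, it extends to a smooth closed subgroup scheme $\foH\subset\foG_1\times\foG_2$ over which the cocycle factors,
and such that $(V\times V)^N\times W\ra\foH$ is surjective. Then each fiber $\foH_w$ is generated by the cocycle.

Let $W'\subset W$ be the set of points where both projections from $\foH_w$ are isomorphisms. It is constructible (\cite{EGA IV}, Proposition 9.6.1).
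For $a\in k$, the automorphism $t\mapsto t+a$ of $k'$ transforms $(G',c')$ into another universal pair, hence into an isomorphic one.
At the generic point of the line $t_2=t_1+a$, the pair of cocycles thus generates the graph of an isomorphism.
So $W'$ contains the generic points of infinitely many lines, and hence a dense open set. In particular, it contains the generic point of the line $t_2=s$ for some $s\in S(k)$.
This means that $(G',c')$ is the base-change of the pair over $k$ given by the fiber at $s$. Then $\foG_s\in\catC$, and $c'$ is induced from $c\otimes k'$.

Finally, let $k'$ be arbitrary with $p>0$, and suppose we are in the abelian or semi-abelian case. The pair $(G',c')$ descends to some $(G_1,c_1)$ over a finitely generated
intermediate field $k_1$. Choose $k\subset k_0\subset k_1$ with $k_0$ separable over $k$, and $k_1^q\subset k_0$ for some power $q$ of $p$.
The $q$-power map of $k_1$ factors over $k_0$. So the Frobenius pullback $G_1^{(q)}$ descends to $k_0$, together with the cocycle $c_1^{(q)}$ on $V^{(q)}\otimes k_1$.
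Writing $F$ for the relative Frobenius maps, we see that $F\circ c_1=c_1^{(q)}\circ(F\times F)$ descends to a cocycle on $X\otimes k_0$, with values in a member of $\catC$.
By the separable case, it is induced from $c\otimes k_0$. Since $c'$ generates $G'$, it follows that $F:G'\ra G'^{(q)}$ factors over $\varphi$.
So the kernel of $\varphi$ is infinitesimal.
\qed

\medskip
The second assertion has no analogue for wound groups. If $X$ is the underlying scheme of a wound form of $\GG_a$, the universal group has positive dimension,
whereas for $X\otimes\bk\simeq\AA^1_{\bk}$ it is trivial.

\begin{thebibliography}{99}

\bibitem{ACMV}
J.\ Achter, S.\ Casalaina-Martin, C.\ Vial:
A complete answer to Albanese base change for incomplete varieties.
Ann.\ Inst.\ Fourier (Grenoble), doi:10.5802/aif.3721; arXiv:2210.05017.

\bibitem{BLR}
S.\ Bosch, W.\ L\"utkebohmert, M.\ Raynaud:
N\'eron models.
Springer, Berlin, 1990.

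\bibitem{Brion 2009}
M.\ Brion:
Anti-affine algebraic groups.
J.\ Algebra 321 (2009), 934--952.

\bibitem{Brochard 2021}
S.\ Brochard:
Duality for commutative group stacks.
Int.\ Math.\ Res.\ Not.\ IMRN (2021), 2321--2388.

\bibitem{CGP}
B.\ Conrad, O.\ Gabber, G.\ Prasad:
Pseudo-reductive groups. Second edition.
Cambridge University Press, Cambridge, 2015.

\bibitem{DG}
M.\ Demazure, P.\ Gabriel:
Groupes alg\'ebriques.
Masson, Paris, 1970.

\bibitem{Ferrand 2003}
D.\ Ferrand:
Conducteur, descente et pincement.
Bull.\ Soc.\ Math.\ France 131 (2003), 553--585.

\bibitem{EGA IV}
A.\ Grothendieck:
\'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie.
Publ.\ Math.\ Inst.\ Hautes \'Etudes Sci.\ 28 (1966).

\bibitem{Laurent; Schroeer}
B.\ Laurent, S.\ Schr\"oer:
Para-abelian varieties and Albanese maps.
Bull.\ Braz.\ Math.\ Soc.\ 55 (2024); arXiv:2101.10829.

\bibitem{Milne 1986}
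J.\ Milne:
Abelian varieties.
In: G.\ Cornell, J.\ Silverman (eds.), Arithmetic geometry, pp.\ 103--150.
Springer, New York, 1986.

\bibitem{Rosengarten moduli}
Z.\ Rosengarten:
Moduli spaces of morphisms into solvable algebraic groups.
arXiv:2107.08320.

\bibitem{Rosengarten rigidity}
Z.\ Rosengarten:
Rigidity and unirational groups.
arXiv:2307.04649.

\bibitem{Rosenlicht 1961}
M.\ Rosenlicht:
Toroidal algebraic groups.
Proc.\ Amer.\ Math.\ Soc.\ 12 (1961), 984--988.

\bibitem{Schroeer}
S.\ Schr\"oer:
Albanese maps for open algebraic spaces.
arXiv:2204.02613.

\bibitem{Serre 1960}
J.-P.\ Serre:
Morphismes universels et vari\'et\'e d'Albanese.
S\'eminaire Claude Chevalley 4 (1958--1959), Expos\'e 10.

\bibitem{Serre 1988}
J.-P.\ Serre:
Algebraic groups and class fields.
Springer, New York, 1988.

\bibitem{SP}
The Stacks Project Authors:
The Stacks Project.
\url{https://stacks.math.columbia.edu}.

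\bibitem{Totaro 2013}
B.\ Totaro:
Pseudo-abelian varieties.
Ann.\ Sci.\ \'Ec.\ Norm.\ Sup\'er.\ 46 (2013), 693--721.

\bibitem{Wittenberg 2008}
O.\ Wittenberg:
On Albanese torsors and the elementary obstruction.
Math.\ Ann.\ 340 (2008), 805--838.

\end{thebibliography}

\end{document}
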